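\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\rem}{rem}

\title{Two quantifiers suffice to represent\\ every recursively enumerable set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matiyasevich and Robinson proved in 1974 that every recursively enumerable set has a representation $\exists b\,\exists c\,\forall f\le F(a,b,c)\,[W(a,b,c,f)>0]$ with integer polynomials $F,W$. We remove one quantifier: every recursively enumerable set has a representation $\exists b\,\forall f\le F(a,b)\,[W(a,b,f)>0]$. This is optimal. It follows that the Diophantine prefixes $\forall\exists\exists$, $\exists\forall\exists$, and $\exists\forall\exists$ with bounded $\forall$ are undecidable over the natural numbers. These were the three remaining open mixed prefixes.
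\end{abstract}

\section{Introduction}

Throughout, $\N=\{0,1,2,\dots\}$, and polynomials have integer coefficients unless stated otherwise. Quantified variables range over $\N$ unless stated otherwise. We abbreviate ``recursively enumerable'' to r.e.

\subsection{Previous results}

By the Davis--Putnam--Robinson--Matiyasevich (DPRM) theorem \cite{DPR,M70}, for every r.e.\ set $\cA\subseteq\N^m$ there is a polynomial $R$ with
\begin{equation}\label{dprm}
a\in\cA\iff\exists z\in\N^n\ [R(a,z)=0].
\end{equation}
One can take $n=9$ (Matiyasevich; see \cite{J82}). With unknowns ranging over $\Z$, Sun \cite{Sun9} recently obtained nine unknowns, and a representation with five, due to Sun and Xie, is quoted in \cite[Lemma~2.1]{Sun27}.

Fewer quantifiers suffice if universal quantifiers and inequalities are allowed. Matiyasevich \cite{M72} obtained representations of the forms
\[
\exists b\,\exists c\bigwedge_i\exists d\,[P_i>0],\qquad
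\exists b\bigwedge_i\exists c\,\exists d\,[P_i>0],\qquad
\exists b\,\forall f\le b\,\exists c\,\exists d\,[P=0].
\]
Matiyasevich and Robinson \cite{MR74} then showed that every r.e.\ set has representations
\begin{gather}
\exists b\,\exists c\bigwedge_i\exists d\,[P_i(a,b,c)<D_i(a,b,c)\,d<Q_i(a,b,c)],\label{mr1}\\
\exists b\,\exists c\,\forall f\,[f\le F(a,b,c)\Rightarrow W(a,b,c,f)>0].\label{mr2}
\end{gather}
To my knowledge, three has remained the least number of quantifiers known to suffice.

A quantifier prefix is called \emph{undecidable over $\N$} (or $\Z$) if no algorithm decides the sentences consisting of that prefix followed by a polynomial equation. Jones \cite{J81} studied the classification of prefixes over $\N$ and proved that $\forall\exists$ is decidable. As recorded by Sun \cite[\S1]{SunMixed}, the only mixed prefixes left open over $\N$ were
\[
\forall\exists^2,\qquad \exists\forall\exists,\qquad \exists\forall\exists\ \text{ with $\forall$ bounded by a polynomial}.
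\]
Rojas \cite{Rojas} proved that $\exists\forall\exists$ is generically decidable and conjectured that it is decidable (his Conjecture~3; see \cite[\S1]{SunMixed}). Over $\Z$, Sun \cite[Theorem~1.1]{SunMixed} gave twelve undecidable mixed prefixes, among them $\forall\exists^7$, $\forall^2\exists^4$, $\exists\forall\exists^4$ and $\exists^2\forall\exists^3$, and six with bounded $\forall$.

\subsection{New results}

\begin{theorem}\label{main}
For every r.e.\ set $\cA\subseteq\N^m$ there are polynomials $F$, $W$ and finitely many polynomials $E_i$ such that, for all $a\in\N^m$,
\begin{align}
a\in\cA&\iff\exists b\,\forall f\,[f\le F(a,b)\Rightarrow W(a,b,f)>0]\label{new1}\\
&\iff\exists b\,\forall f\,[W(a,b,f)>0]\label{new2}\\
&\iff\exists b\bigwedge_i\exists d\,[E_i(a,b,d)>0].\label{new3}
\end{align}
In \eqref{new2} and \eqref{new3} the quantifiers may also be taken over $\Z$.
\end{theorem}

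Thus the variable $c$ can be deleted from \eqref{mr2}, and from the first two forms of \cite{M72}. One quantifier does not suffice. In fact we obtain the exact number of quantifiers needed at every level of the arithmetical hierarchy.

\begin{corollary}\label{hier}
Let $k\ge1$. A subset of $\N^m$ is $\Sigma^0_k$ if and only if it is defined by a formula
\[
\exists b_1\,\forall b_2\,\exists b_3\cdots \mathsf Q\, b_{k+1}\ [P(a,b_1,\dots,b_{k+1})>0]
\]
with $k+1$ alternating quantifiers. Some $\Sigma^0_k$ subset of $\N$ has no prenex definition in $(\N;0,1,+,\cdot,<)$ with at most $k$ quantifiers.
\end{corollary}

\begin{corollary}\label{overN}
Over $\N$, the prefixes $\forall\exists^2$, $\exists\forall\exists$, and $\exists\forall\exists$ with bounded $\forall$ are undecidable. In particular, Rojas's conjecture is false.
\end{corollary}

\begin{corollary}\label{overZ}
Over $\Z$, the prefixes $\forall\exists^4$, $\exists\forall\exists^3$, $\exists\forall^3\exists^2$ and $\forall\exists\forall^2\exists^2$ are undecidable. So are $\exists\forall\exists^3$ and $\exists\forall^2\exists^2$ with bounded $\forall$.
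\end{corollary}

Each of the eighteen prefixes in \cite[Theorem~1.1]{SunMixed} contains a prefix from the corresponding list in Corollary~\ref{overZ} as a proper subsequence.

Unlike \eqref{mr1}, the form \eqref{new3} is not linear in $d$. This cannot be avoided: once $c$ is deleted from \eqref{mr1}, only decidable sets are represented (Proposition~\ref{linear}).

Theorem~\ref{main} follows at once from \eqref{dprm} and the next theorem, whose proof is elementary and self-contained.

\begin{theorem}\label{tech}
From a polynomial $R(a,z)$, where $a=(a_1,\dots,a_m)$, $z=(z_1,\dots,z_n)$ and $n\ge1$, one can compute polynomials
\[
B(a,z),\quad F(a,b),\quad W(a,b,f),\quad E_0(a,b,d),\dots,E_{n+3}(a,b,d)
\]
with the following properties. For each $a\in\N^m$, the map $z\mapsto B(a,z)$ is an injection from $\N^n$ into the positive integers. For all $a\in\N^m$ and $b\in\Z$ we have $F(a,b)>0$, and the following are equivalent:
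\begin{enumerate}
\item[(i)] $b=B(a,z)$ for some $z\in\N^n$ with $R(a,z)=0$;
\item[(ii)] $W(a,b,f)>0$ for all $f\in\Z$;
\item[(iii)] $W(a,b,f)>0$ for all integers $f$ with $0\le f\le F(a,b)$;
\item[(iv)] for every $i$ there is $d\in\N$ with $E_i(a,b,d)>0$;
\item[(v)] for every $i$ there is $d\in\Z$ with $E_i(a,b,d)>0$.
\end{enumerate}
\end{theorem}

\subsection{The method}

Matiyasevich and Robinson store a solution of $R=0$ in the base-$x$ digits of an integer $y$. They verify it by finitely many conditions on fractional parts of numbers $U(x,y)/x^r$, with $U$ a polynomial. One can pack $x$ and $y$ into one integer, but unpacking them ordinarily costs a quantifier.

The new step is to verify these conditions without unpacking. Put
\[
b=x^M+y,\qquad t=b^{1/M},
\]
where $M$ is a large fixed prime. By the binomial series, a rational multiple of $t^{kM-j}$ is very close to $y^k/x^j$ modulo $1$. For example, if $M=3$ and $5\mid x$, then
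\[
\frac95\,t^5=\underbrace{\frac95\,x^5+3x^2y}_{\text{an integer}}+\frac{y^2}{x}+O\Bigl(\frac{y^3}{x^4}\Bigr).
\]
So every condition becomes a condition on the fractional part of a Laurent polynomial in $t$. One universal quantifier checks all of them, and a norm eliminates $t$.

Lemma~\ref{digits} is a variant of the coding in \cite[\S\S3--4]{MR74}. The product over disjoint intervals in Lemma~\ref{combine} comes from \cite[\S\S6--7]{MR74}; see also \cite[\S2]{SunMixed}. Eliminating radicals by multiplying conjugates is a standard device, used for example in \cite{MR75}. Exploiting the integrality of a truncated series for an algebraic function is in the spirit of Runge's method.

\medskip\noindent\textbf{Notation.}
For a tuple $u$ of natural numbers, $|u|$ is the sum of its entries. We write $\{\alpha\}=\alpha-\lfloor\alpha\rfloor$ for the fractional part, and $\rem(u,v)$ for the least nonnegative residue of $u$ modulo $v$.

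\section{Coding a solution by remainder tests}

In this section and the next, $p$ is a tuple of parameters. Let $S(p,x,z)$ be a polynomial of total degree at most $\lambda$, where $\lambda\ge1$. Put
\[
w=2\lambda+2,\qquad e_i=w(\lambda+1)^{i-1}\quad(1\le i\le n),\qquad L=e_n+2,
\]
\[
Y(x,z)=1+\sum_{i=1}^n z_ix^{e_i}.
\]
For $x\ge2$ and $z\in\{0,\dots,x-1\}^n$ we have
\begin{equation}\label{Ybound}
1\le Y(x,z)\le x^{L-1}.
\end{equation}

\begin{lemma}\label{digits}
One can compute an integer $x_0\ge2$, polynomials $U_i(p,x,y)$ and integers $0\le s_i<r_i$ $(1\le i\le n+2)$ with the following property. Let $x\ge x_0$ and $1\le y\le x^L$ be integers, and let all entries of $p$ lie in $\{0,\dots,x\}$. Then
\begin{equation}\label{remtests}
\rem\bigl(U_i(p,x,y),x^{r_i}\bigr)<x^{s_i}\qquad(1\le i\le n+2)
\end{equation}
if and only if $y=Y(x,z)$ for some $z\in\{0,\dots,x-1\}^n$ with $S(p,x,z)=0$.
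\end{lemma}

\begin{proof}
For $1\le i\le n+1$ take $U_i=y-1$, with
\[
(r_1,s_1)=(e_1,0),\quad (r_i,s_i)=(e_i,e_{i-1}+1)\ \ (2\le i\le n),\quad (r_{n+1},s_{n+1})=(L,e_n+1).
\]
Test $i$ says that the base-$x$ digits of $y-1$ in positions $s_i,\dots,r_i-1$ vanish. Since $0\le y-1<x^L$, these $n+1$ tests together say that $y=Y(x,z)$ for some $z\in\{0,\dots,x-1\}^n$. This $z$ is unique. It remains to express $S(p,x,z)=0$ for such a $y$.

Write $S=\sum_{|\alpha|\le\lambda}c_\alpha(p,x)z^\alpha$, with $\alpha\in\N^n$. Put
\[
N(\alpha)=\sum_{i=1}^n\alpha_i(\lambda+1)^{i-1},\qquad
\nu=\lambda(\lambda+1)^{n-1},\qquad
\kappa_\alpha=\frac{\lambda!}{(\lambda-|\alpha|)!\,\alpha_1!\cdots\alpha_n!}.
\]
On the set $|\alpha|\le\lambda$ the map $N$ is injective, with values in $[0,\nu]$. For an indeterminate $K$,
\[
\Bigl(1+\sum_i z_iK^{(\lambda+1)^{i-1}}\Bigr)^\lambda=\sum_{|\alpha|\le\lambda}\kappa_\alpha z^\alpha K^{N(\alpha)}.
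\]
Define integer polynomials $V$ and $T_j$ by
\begin{gather*}
V(p,x,K)=\sum_{|\alpha|\le\lambda}\frac{\lambda!}{\kappa_\alpha}\,c_\alpha(p,x)K^{\nu-N(\alpha)},\\
V(p,x,K)\Bigl(1+\sum_i z_iK^{(\lambda+1)^{i-1}}\Bigr)^\lambda=\sum_{j=0}^{2\nu}T_j(p,x,z)K^j.
\end{gather*}
Injectivity of $N$ gives $T_\nu=\lambda!\,S$. Each $T_j$ has degree at most $2\lambda$. Choose $x_0\ge2$ larger than the sum of the absolute values of all coefficients of all the $T_j$. In the stated ranges we then have
\begin{equation}\label{Tbound}
\sum_j|T_j(p,x,z)|<x^{2\lambda+1}=x^{w-1}.
\end{equation}

Now put $K=x^w$ and
\[
U_{n+2}=V(p,x,x^w)\,y^\lambda+x^{w\nu-1},\qquad r_{n+2}=w(\nu+1),\qquad s_{n+2}=w\nu.
\]
For $y=Y(x,z)$ we have
\[
U_{n+2}=\Lambda+\sum_{j\ge\nu}T_jK^j,\qquad\text{where}\quad \Lambda=x^{w\nu-1}+\sum_{j<\nu}T_jK^j.
\]
By \eqref{Tbound}, $\bigl|\sum_{j<\nu}T_jK^j\bigr|<x^{w-1}K^{\nu-1}=x^{w\nu-1}$. Hence $0<\Lambda<2x^{w\nu-1}\le K^\nu$, and
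\[
\rem(U_{n+2},K^{\nu+1})=\Lambda+K^\nu\rem(T_\nu,K).
\]
This is less than $K^\nu$ exactly when $K\mid T_\nu$. Since $|T_\nu|<K$, that is equivalent to $T_\nu=0$, and so to $S(p,x,z)=0$.
\end{proof}

\section{Reading the tests from one radical}

The next lemma is the main step.

\begin{lemma}\label{transfer}
Let $U(p,x,y)$ be a polynomial of total degree at most $\delta\in\N$. Let $L\ge1$, $0\le s<r$ and $M$ be integers with
\begin{equation}\label{Mbig}
M\ge L(\delta+1)+r.
\end{equation}
One can compute $A\in\Q[p,t,t^{-1}]$ and a positive integer $h$ with the following property. Let $x$ be a positive multiple of $h$, let $y$ be an integer with $1\le y\le x^L$, and let all entries of $p$ lie in $\{0,\dots,x\}$. Then, for the real number $t=(x^M+y)^{1/M}>0$,
\[
\rem\bigl(U(p,x,y),x^r\bigr)<x^s\iff 0<\{A(p,t)\}<t^{s-r}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a single monomial.}
Let $0\le k\le\delta$ and $1\le j\le r$, and put $\theta=k-j/M$. Since $r<M$, the number $\theta$ is not an integer, so $\binom\theta k\ne0$. Define
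\[
\Phi_{k,j}(t)=\binom\theta k^{-1}t^{kM-j}\in\Q[t,t^{-1}].
\]
With $u=y/x^M>0$ we have $t^{kM-j}=x^{kM-j}(1+u)^\theta$. By Taylor's theorem there is $\xi\in(0,u)$ with
\[
(1+u)^\theta=\sum_{i=0}^k\binom\theta i u^i+\binom\theta{k+1}(1+\xi)^{\theta-k-1}u^{k+1}.
\]
Here $0<(1+\xi)^{\theta-k-1}<1$, and
\[
\left|\binom\theta{k+1}\Big/\binom\theta k\right|=\frac{j}{M(k+1)}<1.
\]
Therefore
\begin{equation}\label{taylor}
\Phi_{k,j}(t)=\sum_{i=0}^{k-1}\frac{\binom\theta i}{\binom\theta k}\,y^ix^{(k-i)M-j}+\frac{y^k}{x^j}+\eta_{k,j},
\qquad |\eta_{k,j}|\le\frac{y^{k+1}}{x^{M+j}}.
\end{equation}

Let $C$ be the sum of the absolute values of the coefficients of $U$. Choose $h\ge4C+4$ divisible by the denominators of all the rational numbers $\binom\theta i/\binom\theta k$ that occur in \eqref{taylor}, for all the finitely many pairs $(k,j)$. Every exponent $(k-i)M-j$ in the sum over $i$ is at least $1$, and $h\mid x$. Hence that sum is an integer.

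The case $k=0$ of \eqref{taylor}, together with $t>x$ and \eqref{Mbig}, also gives
\begin{equation}\label{negpow}
0<x^{-j}-t^{-j}\le x^{L-M-1}\le x^{-r-1}\le\tfrac14x^{-r}\qquad(1\le j\le r).
\end{equation}

\emph{Step 2: the definition of $A$.}
The monomials of $U$ whose degree in $x$ is at least $r$ contribute integers to $U/x^r$. Collecting the others, we get
\[
\frac{U(p,x,y)}{x^r}\equiv\sum_{\gamma,k,j}c_{\gamma,k,j}\,p^\gamma\frac{y^k}{x^j}\pmod 1,
\]
where $|\gamma|+k\le\delta$, $1\le j\le r$, and the $c_{\gamma,k,j}$ are coefficients of $U$. Put
\[
A(p,t)=\tfrac12t^{-r}+\sum_{\gamma,k,j}c_{\gamma,k,j}\,p^\gamma\,\Phi_{k,j}(t).
\]
The multipliers $c_{\gamma,k,j}\,p^\gamma$ are integers. So Step~1 gives
\[
A(p,t)\equiv\frac{U(p,x,y)}{x^r}+\tfrac12t^{-r}+\eta\pmod1,
\qquad \eta=\sum_{\gamma,k,j}c_{\gamma,k,j}\,p^\gamma\eta_{k,j}.
\]
Since $|\gamma|+L(k+1)\le L(\delta+1)$, condition \eqref{Mbig} yields
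\[
|\eta|\le Cx^{L(\delta+1)-M-1}\le Cx^{-r-1}<\tfrac14x^{-r}.
\]

\emph{Step 3: comparing the two tests.}
By \eqref{negpow}, $\frac38\le\frac12x^rt^{-r}\le\frac12$. Thus $\sigma=x^r(\frac12t^{-r}+\eta)$ satisfies $\frac18<\sigma<\frac34$. Let $\rho=\rem(U(p,x,y),x^r)$. As $0\le\rho\le x^r-1$, we obtain
\[
\{A(p,t)\}=\frac{\rho+\sigma}{x^r}>0.
\]
By \eqref{negpow} with $j=r-s$,
\[
x^s-\tfrac14\le x^rt^{s-r}<x^s.
\]
If $\rho\le x^s-1$, then $\rho+\sigma<x^s-\frac14\le x^rt^{s-r}$. If $\rho\ge x^s$, then $\rho+\sigma>x^rt^{s-r}$. This proves the equivalence.
\end{proof}

Lemma~\ref{transfer} applies only to integers $b=x^M+y$ of a special shape. One further test of the same kind forces that shape.

\begin{lemma}\label{shape}
Let $2\le L<M$, $H\ge2^LM$ and $b\ge1$ be integers, and let $t=b^{1/M}\ge1$. Consider the condition
\begin{equation}\label{gate}
0<\{t/H\}<t^{L-M}/H.
\end{equation}
\begin{enumerate}
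\item[(a)] If \eqref{gate} holds, then $b=x^M+y$ with $x$ a positive multiple of $H$ and $1\le y\le x^L$.
\item[(b)] If $b=x^M+y$ with $x$ a positive multiple of $H$ and $1\le y\le x^{L-1}$, then \eqref{gate} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<x<t$ we have
\begin{equation}\label{mvt}
(t-x)t^{M-1}\le t^M-x^M\le M(t-x)t^{M-1}.
\end{equation}

(a) Put $x=H\lfloor t/H\rfloor$. Then $0<t-x<t^{L-M}\le1$. Since $t\ge1$, it follows that $x>0$. Hence $x\ge H$ and $t<2x$. The integer $y=b-x^M$ is positive, and \eqref{mvt} gives
\[
y<Mt^{L-1}<2^{L-1}Mx^{L-1}\le x^L.
\]

(b) Here $t>x$, and \eqref{mvt} gives $0<t-x\le x^{L-1}t^{1-M}<t^{L-M}\le1$. Thus $\{t/H\}=(t-x)/H$, and \eqref{gate} follows.
\end{proof}

\section{From fractional parts to one polynomial inequality}

Let $M$ be an odd prime. For $G\in\Z[a,t,f]$, let $G^\sharp\in\Z[a,b,f]$ be the determinant of multiplication by $G$ on the free $\Z[a,b,f]$-module $\Z[a,b,f][t]/(t^M-b)$. Then
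\[
G^\sharp(a,t^M,f)=\prod_{\zeta^M=1}G(a,\zeta t,f).
\]

\begin{lemma}\label{norm}
Let $a\in\N^m$ and $f\in\Z$. Let $b\ge1$ be an integer and $t=b^{1/M}$ its real root. If $G^\sharp(a,b,f)>0$, then $G(a,t,f)>0$. The converse holds when $b$ is not a perfect $M$th power.
\end{lemma}

\begin{proof}
Since $M$ is odd, the factors with $\zeta\ne1$ come in complex conjugate pairs. Hence $G^\sharp(a,b,f)=G(a,t,f)\,\Pi$ with $\Pi\ge0$. This proves the first claim.

If $b$ is not a perfect $M$th power, then $T^M-b$ is irreducible over $\Q$, because $M$ is prime. The numbers $G(a,\zeta t,f)$ are then algebraic conjugates of $G(a,t,f)$. If $G(a,t,f)>0$, none of them is zero, and so $\Pi>0$.
\end{proof}

\begin{lemma}\label{combine}
Let $M$ be an odd prime and let $H\in\Z[a]$ be positive on $\N^m$. Let
\[
A_0,\dots,A_q,\ \varepsilon_0,\dots,\varepsilon_q\in\Q[a,H^{-1},t,t^{-1}],
\]
with $0<\varepsilon_i(a,t)\le1$ whenever $a\in\N^m$ and $t\ge1$. Call $(a,b)\in\N^m\times\Z$ \emph{accepted} if $b\ge1$ and
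\begin{equation}\label{fractests}
0<\{A_i(a,t)\}<\varepsilon_i(a,t)\qquad(0\le i\le q),\qquad\text{where }t=b^{1/M}.
\end{equation}
Suppose that $b$ is not a perfect $M$th power whenever $(a,b)$ is accepted. Then one can compute polynomials $F,W,E_0,\dots,E_{q+1}$, with $F>0$ on $\N^m\times\Z$, for which each of the conditions \textup{(ii)--(v)} of Theorem~\ref{tech} is equivalent to acceptance of $(a,b)$.
\end{lemma}

\begin{proof}
For $b\ge1$ we have $1\le t\le b$, and also $H(a)\ge1$. So we can compute a positive integer $c$ such that the polynomial
\[
\Gamma(a,b)=c\,(1+|a|)^c(1+b^2)^c
\]
satisfies $|A_i(a,t)|+1<\Gamma(a,b)$ for all $i$, all $a\in\N^m$ and all $b\ge1$. Put
\[
F=(2q+2)\Gamma,\qquad \beta_i=A_i(a,t)+(2i+1)\Gamma(a,t^M).
\]
For every integer $b\ge1$ we have $\{\beta_i\}=\{A_i\}$ and
\[
[\beta_i-1,\beta_i+1]\subset\bigl(2i\Gamma,\,(2i+2)\Gamma\bigr).
\]
Consider the intervals
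\[
I_i=[\beta_i,\ \beta_i+1-\varepsilon_i],\qquad J_i=(\beta_i-\varepsilon_i,\ \beta_i).
\]
They all lie in $(0,F)$, and the $I_i$ are pairwise disjoint. The half-open interval $J_i\cup I_i$ has length $1$, so it contains exactly one integer. Hence
\begin{equation}\label{intervals}
0<\{A_i\}<\varepsilon_i\iff J_i\cap\Z\ne\emptyset\iff I_i\cap\Z=\emptyset.
\end{equation}

Choose $\mu=c_1(Ht)^{c_2}$, with positive integers $c_1,c_2$, so that
\[
G=\mu\prod_{i=0}^q(f-\beta_i)(f-\beta_i-1+\varepsilon_i),\qquad
G_i=\mu\,(\beta_i-d)(d-\beta_i+\varepsilon_i)
\]
belong to $\Z[a,t,f]$ and $\Z[a,t,d]$ respectively. For $b\ge1$ we have $\mu>0$. The $i$th quadratic factor of $G$ is nonpositive on $I_i$ and positive elsewhere. As the $I_i$ are disjoint,
\begin{equation}\label{signs}
G\le0\iff f\in I_0\cup\dots\cup I_q,\qquad\qquad G_i>0\iff d\in J_i.
\end{equation}
Define
\[
W=b\,\bigl(1+f^2(G^\sharp-1)\bigr),\qquad E_i=G_i^\sharp\quad(0\le i\le q),\qquad E_{q+1}=b.
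\]

Suppose $(a,b)$ is accepted. By \eqref{intervals} and \eqref{signs}, $G>0$ for every integer $f$. Since $b$ is not a perfect $M$th power, Lemma~\ref{norm} shows that the integer $G^\sharp(a,b,f)$ is at least $1$. Thus $W\ge b>0$, which gives (ii) and hence (iii). Also, each $J_i$ contains an integer $d$, necessarily positive, and Lemma~\ref{norm} gives $E_i(a,b,d)>0$. Together with $E_{q+1}=b>0$, this gives (iv) and hence (v).

Suppose (iii) holds. Taking $f=0$ gives $b\ge1$. If a test in \eqref{fractests} failed, the corresponding $I_i$ would contain an integer $f$, and $1\le f\le F$. At this $f$ we would have $G\le0$, so $G^\sharp\le0$ by Lemma~\ref{norm}. Then $W\le b(1-f^2)\le0$, a contradiction. So $(a,b)$ is accepted.

Suppose (v) holds. The case $i=q+1$ gives $b\ge1$. By Lemma~\ref{norm} and \eqref{signs}, each $J_i$ contains an integer. By \eqref{intervals}, $(a,b)$ is accepted.
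\end{proof}

\section{Proof of Theorems~\ref{tech} and~\ref{main}}

Given $R$, make the following effective choices, in this order.
\begin{enumerate}
\item Let $H$ be a new indeterminate and let $p=(a,H)$. Apply Lemma~\ref{digits} to
\[
S(p,x,z)=R(a,z)^2+\bigl(x-H(1+z_1+\dots+z_n)\bigr)^2.
\]
This gives $Y$, $L$, $x_0$, and the triples $(U_i,r_i,s_i)$ for $1\le i\le n+2$.
\item Choose an odd prime $M$ with $M\ge L(\deg U_i+1)+r_i$ for all $i$. In particular $2\le L<M$.
\item Apply Lemma~\ref{transfer} to each triple, with these $L$ and $M$. This gives $A_i(a,H,t)$ and $h_i$ for $1\le i\le n+2$.
\item Choose a common multiple $h$ of the $h_i$ with $h\ge\max(x_0,2^LM)$. From now on, substitute $H=h(1+|a|)$.
\end{enumerate}
Define
\begin{gather*}
X(a,z)=H\,(1+|z|),\qquad B(a,z)=X(a,z)^M+Y\bigl(X(a,z),z\bigr),\\
A_0=t/H,\qquad \varepsilon_0=t^{L-M}/H,\qquad \varepsilon_i=t^{s_i-r_i}\quad(1\le i\le n+2).
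\end{gather*}
All the $\varepsilon_i$ lie in $(0,1]$ when $t\ge1$. Define acceptance by \eqref{fractests}, with $q=n+2$.

If $x$ is a positive multiple of $H$, then $x\ge x_0$, every $h_i$ divides $x$, and every entry of $p=(a,H)$ is at most $x$. So Lemmas~\ref{digits} and~\ref{transfer} apply to every such $x$ and every integer $y$ with $1\le y\le x^L$.

\medskip\noindent\emph{Properties of $B$.}
Let $z\in\N^n$, $x=X(a,z)$ and $y=Y(x,z)$. Every $z_i$ is less than $x$, so \eqref{Ybound} gives $1\le y\le x^{L-1}$. Hence
\[
x^M<B(a,z)<(x+1)^M.
\]
Thus $B(a,z)$ is positive and is not a perfect $M$th power. Its value determines $x$, then $y$, and then the digits $z_i$ of $y-1$. So $z\mapsto B(a,z)$ is injective.

\medskip\noindent\emph{Condition \textup{(i)} implies acceptance.}
Let $b=B(a,z)$ with $R(a,z)=0$, and take $x,y$ as above. Test $0$ in \eqref{fractests} holds by Lemma~\ref{shape}(b). Since $S(p,x,z)=0$, Lemma~\ref{digits} gives \eqref{remtests}. Lemma~\ref{transfer} then gives tests $1,\dots,n+2$ in \eqref{fractests}.

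\medskip\noindent\emph{Acceptance implies \textup{(i)}.}
By test $0$ and Lemma~\ref{shape}(a), $b=x^M+y$ with $x$ a positive multiple of $H$ and $1\le y\le x^L$. The other tests and Lemma~\ref{transfer} give \eqref{remtests}. By Lemma~\ref{digits}, $y=Y(x,z)$ for some $z\in\N^n$ with $S(p,x,z)=0$. Therefore $R(a,z)=0$ and $x=X(a,z)$, and so $b=B(a,z)$.

\medskip
Acceptance is thus equivalent to (i). In particular, $b$ is never a perfect $M$th power in an accepted pair. Lemma~\ref{combine} now supplies $F,W,E_0,\dots,E_{n+3}$. This proves Theorem~\ref{tech}.

For Theorem~\ref{main}, apply Theorem~\ref{tech} to the polynomial $R$ in \eqref{dprm}. Then $a\in\cA$ exactly when some $b$ satisfies (i), and every such $b$ is positive. The condition ``$W(a,b,f)>0$ for all $f\in\N$'' follows from (ii) and implies (iii), so it is also equivalent to (i). All the assertions of Theorem~\ref{main} follow. \qed

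\medskip\noindent\textbf{Remark.}
The witnesses $b$ are in bijection with the solutions of $R(a,z)=0$. A recent theorem of OpenAI (see the preprint \cite[Theorem~1.1]{CO}) states that $R$ in \eqref{dprm} can be chosen to have at most one solution $z$ for each $a$. With that choice, the witness $b$ in Theorem~\ref{main} is unique. Nothing else in this paper depends on that theorem.

\section{Optimality and consequences}

\begin{proof}[Proof of Corollary~\ref{hier}]
A formula with one quantifier defines a decidable relation. Indeed, once the free variables are fixed, its matrix is a Boolean combination of sign conditions on polynomials in one variable. These signs are constant beyond a computable bound.

Apply this to the innermost quantifier. A formula with $k+1$ alternating quantifiers beginning with $\exists$ then defines a $\Sigma^0_k$ set. Likewise, a prenex formula with at most $k$ quantifiers defines a set in $\Sigma^0_{k-1}\cup\Pi^0_{k-1}$, where level $0$ means decidable. The arithmetical hierarchy is strict, so the last assertion of the corollary follows.

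Conversely, every $\Sigma^0_k$ set has a definition $\exists b_1\forall b_2\cdots\mathsf Q\,b_{k-1}\ \mathcal C(a,b_1,\dots,b_{k-1})$, where $\mathcal C$ is r.e.\ for odd $k$ and co-r.e.\ for even $k$. By Theorem~\ref{main}, we may write $\mathcal C$ as $\exists b\,\forall f\,[W>0]$ in the first case, and as $\forall b\,\exists f\,[1-W>0]$ in the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{overN}]
Take an undecidable r.e.\ set $\cA\subseteq\N$. By Theorem~\ref{main},
\begin{align*}
a\in\cA&\iff\exists b\,\forall f\,\exists g\,[W(a,b,f)-g-1=0]\\
&\iff\exists b\,\forall f\le F(a,b)\,\exists g\,[W(a,b,f)-g-1=0],\\
a\notin\cA&\iff\forall b\,\exists f\,\exists g\,[W(a,b,f)+g=0].
\end{align*}
An algorithm for any of the three prefixes would therefore decide $\cA$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{overZ}]
In this proof quantifiers range over $\Z$. We use three known equivalences for an integer $C$, all in \cite[\S3]{SunMixed}:
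\begin{align}
C\ge0&\iff\exists u\,\exists v\,\exists w\,[C=u^2+v^2+w^2+w],\label{z1}\\
C\ne0&\iff\exists u\,\exists v\,[C=(2u+1)(3v+1)],\label{z2}\\
C\ge0&\iff\forall x\,\forall y\,\exists u\,\exists v\,
\bigl[x\bigl((4C+2)x^2+y^2-1-(2u+1)(3v+1)\bigr)=0\bigr].\label{z3}
\end{align}
The first is the three-squares theorem for $4C+1$. The second is an observation of Tung. The third follows from the second, because $y^2+(4C+2)x^2=1$ has a solution with $x\ne0$ exactly when $C<0$, by the theory of Pell's equation.

Let $\cA\subseteq\N$ be r.e.\ and undecidable. By Theorem~\ref{main},
\[
a\in\cA\iff\exists b\,\forall f\,[W-1\ge0],\qquad
a\notin\cA\iff\forall b\,\exists f\,[-W\ge0].
\]
Substituting \eqref{z1} gives the prefixes $\exists\forall\exists^3$ and $\forall\exists^4$. Substituting \eqref{z3} gives $\exists\forall^3\exists^2$ and $\forall\exists\forall^2\exists^2$.

By Theorem~\ref{tech}(iii), $f$ may be restricted to $[0,F(a,b)]$. This gives $\exists\forall\exists^3$ with bounded $\forall$. Finally, for a large enough integer $c$, the polynomial $F'=c(1+a)^c(1+b^2)^c$ bounds $|W(a,b,f)|$ on that interval, for all $a\in\N$ and $b\in\Z$. Hence
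\[
a\in\cA\iff\exists b\ \forall f\in[0,F(a,b)]\ \forall g\in[0,F'(a,b)]\ [W(a,b,f)+g\ne0].
\]
Now \eqref{z2} gives $\exists\forall^2\exists^2$ with bounded $\forall$.
\end{proof}

Finally, we show that the linear form \eqref{mr1} does need both of its outer variables.

\begin{proposition}\label{linear}
Every set defined by a formula $\exists b\bigwedge_i\exists d\,[P_i(a,b)<D_i(a,b)\,d<Q_i(a,b)]$ is decidable.
\end{proposition}

\begin{proof}
Fix $a$. It suffices to show that the truth value of each conjunct is eventually periodic in $b$, with a computable period and threshold. This is clear if $D_i$ vanishes identically in $b$.

Otherwise $D_i$ has constant nonzero sign for large $b$. The conjunct then says that an interval $(u(b),v(b))$ contains a natural number, where $u,v\in\Q(b)$. Equivalently,
\begin{equation}\label{lin}
\max\bigl(0,\lfloor u(b)\rfloor+1\bigr)<v(b).
\end{equation}
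Write $u=u_0+u_1$, with $u_0\in\Q[b]$ and $u_1(b)\to0$ as $b\to\infty$. Let $\Delta$ be a common denominator of the coefficients of $u_0$. Then $\{u_0(b)\}$ is a multiple of $1/\Delta$ that depends only on $b$ modulo $\Delta$. For large $b$, the number $u_1(b)$ has constant sign (possibly zero) and $|u_1(b)|<1/\Delta$. So on each residue class modulo $\Delta$, the function $\lfloor u(b)\rfloor$ eventually agrees with a polynomial, and \eqref{lin} is eventually constant. All the thresholds come from sign conditions on rational functions of one variable, so they are computable.
\end{proof}

\end{document}
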